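\documentclass{epl2}
\usepackage{amssymb,amsmath}

\newcommand{\PT}{{\cal PT}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\ko}{\kappa_0}
\newcommand{\ki}{\kappa_1}

\title{Existence domain of discrete solitons in $\PT$-symmetric lattices at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Existence domain of discrete $\PT$-symmetric solitons}
\institute{}
\pacs{63.20.Pw}{Localized modes}
\pacs{05.45.Yv}{Solitons}
\pacs{42.65.Wi}{Nonlinear waveguides}

\abstract{We prove existence of discrete solitons in the infinite parity-time ($\PT$-) symmetric chain of Kerr dimers without any small parameter. When the gain-loss coefficient does not exceed the larger coupling constant, we determine the set of soliton frequencies exactly. It consists of one semi-infinite gap and, if the finite gap is open, of that gap and one of its edges. Every frequency inside these gaps carries two $\PT$-symmetric solitons of prescribed shape and infinitely many solitons in all. At the edge the solitons have algebraic tails, which we compute. For stronger gain and loss the frequencies form a bounded set, which is empty precisely when the gain-loss coefficient is at least the sum of the couplings. The proofs use a real Jacobi equation satisfied by the differences of neighbouring intensities.}

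\begin{document}

\maketitle

\section{Introduction}

Localized modes of conservative lattices are well understood at both weak and strong coupling. At weak coupling they are obtained by continuation from the anticontinuum limit~\cite{MA}. For the discrete nonlinear Schr\"odinger (DNLS) equation, the smallness assumption can be removed by variational methods~\cite{Weinstein}, which also give solitons in the gaps of periodic lattices~\cite{Pankov}, or by using the reversibility of the associated planar map~\cite{QX}.

Much less is proved for lattices with balanced gain and loss. These realize the parity-time ($\PT$) symmetry of~\cite{Bender} in coupled waveguides~\cite{Ruter}; see~\cite{KYZ} for a review. Solitons of the chain with alternating couplings and alternating gain and loss were found numerically in~\cite{DSK}. Konotop, Pelinovsky and Zezyulin~\cite{KPZ} proved their existence when one of the couplings is sufficiently small, and followed them numerically to larger couplings. Later work treats the large-amplitude limit in finite chains and embedded defects~\cite{KPT,PZK}, small solitons near band edges of continuous periodic potentials~\cite{DP}, and the anticontinuum limit on branched lattices~\cite{Akramov}. All these existence results are perturbative. The energy functional used in the conservative theory becomes complex in the presence of gain and loss, and we know of no existence theorem for the chain of~\cite{DSK,KPZ} at general parameter values.

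In this Letter, we prove such a theorem together with a converse. They give the complete list of soliton frequencies whenever the gain-loss coefficient is at most the larger coupling. This range contains the whole phase of unbroken $\PT$ symmetry and part of the broken phase. We also find the exact gain-loss strength at which the last soliton disappears.

The model of~\cite{KPZ} is
\begin{equation}
\label{dyn}
i\frac{dq_j}{dt}+c_j(q_{j+1}-q_j)+c_{j+1}(q_{j-1}-q_j)-g|q_j|^2q_j-i(-1)^j\gamma q_j=0,\qquad j\in\mathbb Z,
\end{equation}
where $c_j=\ko>0$ for even $j$, $c_j=\ki>0$ for odd $j$, $\gamma>0$ and $g=\pm1$. We write $K=\ko+\ki$ and substitute $q_j=(-1)^jw_je^{-i(K+\mu)t}$ with a real frequency $\mu$. This gives
\begin{equation}
\label{main}
c_jw_{j+1}+c_{j-1}w_{j-1}=\bigl[\mu-i(-1)^j\gamma-g|w_j|^2\bigr]w_j .
\end{equation}
The change $w_j\to(-1)^j\bar w_j$ reverses the signs of $g$ and $\mu$, and $w_j\to\bar w_{j+1}$ interchanges $\ko$ and $\ki$. We therefore assume $g=1$ and $\ko\ge\ki$. A \emph{soliton} is a nonzero solution of (\ref{main}) with finite power $\sum_j|w_j|^2$. Two solitons are \emph{equivalent} if they differ by a constant phase and a translation by an even number of sites.

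Put $z=\mu+i\gamma$ and $R=|z|$. The linear problem has solutions with $w_{j+2}=\lambda w_j$ when
\begin{equation}
\label{floq}
R^2=(\ko+\ki\lambda)(\ko+\ki/\lambda).
\end{equation}
The real part of the spectrum is thus given by $\ko-\ki\le R\le K$. Its edges are $\pm\mu_1$ and $\pm\mu_2$, where
\[
\mu_1=\sqrt{(\ko-\ki)^2-\gamma^2},\qquad \mu_2=\sqrt{K^2-\gamma^2},
\]
whenever these numbers are real. Outside the spectrum, $\lambda$ denotes the root of (\ref{floq}) with $|\lambda|<1$. In the \emph{semi-infinite gap} $\mu>\mu_2$ we have $0<\lambda<1$, and we set $\sigma=1$. In the \emph{finite gap} $|\mu|<\mu_1$ we have $-1<\lambda<0$, and we set $\sigma=-1$ there and at $\mu=\mu_1$.

\section{Existence domain}

Let $\Sigma$ be the set of real $\mu$ for which (\ref{main}) has a soliton.

\medskip\noindent
\textbf{Theorem.} \emph{Let $g=1$, $\ko\ge\ki>0$ and $\gamma>0$.}
\begin{enumerate}
\item[(a)] \emph{If $\gamma<\ko-\ki$, then $\Sigma=(-\mu_1,\mu_1]\cup(\mu_2,\infty)$.}
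\item[(b)] \emph{If $\ko-\ki\le\gamma\le\ko$, then $\Sigma=(\mu_2,\infty)$.}
\item[(c)] \emph{If $\ko<\gamma<K$, then $\Sigma\subset(\mu_2,\,8\ko K/(\gamma-\ko)]$, and $\Sigma$ contains every $\mu>\mu_2$ that satisfies one of the inequalities}
\begin{align}
\gamma^2&\le\ko(\ko+\ki\lambda),\label{A}\\
\sqrt{\gamma^2+\mu^2/3}&\le\ko+\ki\tau,\qquad \tau=(\ki+\ko\lambda)/R.\label{B}
\end{align}
\emph{In particular, $\Sigma$ contains an interval with left endpoint $\mu_2$.}
\item[(d)] \emph{If $\gamma\ge K$, then $\Sigma$ is empty.}
\end{enumerate}
\emph{At each frequency for which existence is asserted, and for each $k\in\{0,1\}$, there is a soliton with}
\begin{equation}
\label{shape}
w_{2k+1-j}=\bar w_j\quad(j\in\mathbb Z),\qquad \sigma^{j+1}\bigl(|w_j|^2-|w_{j+1}|^2\bigr)>0\quad(j>k).
\end{equation}
\emph{If $\mu\ne\mu_1$, these two solitons decay exponentially, and there are infinitely many inequivalent solitons. If $\mu=\mu_1>0$, every soliton satisfies}
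\begin{equation}
\label{tail}
\lim_{|j|\to\infty}j^2|w_j|^2=\frac{4\ko\ki}{\mu_1}.
\end{equation}

The soliton (\ref{shape}) is $\PT$ symmetric about a bond of strength $\kappa_k$. It has a single hump in the semi-infinite gap, while in the finite gap its intensity zigzags from site to site. Inequality (\ref{A}) is automatic for $\gamma\le\ko$. Inequality (\ref{B}) holds near $\mu_2$ for every $\gamma<K$, because as $\mu\downarrow\mu_2$ its right side tends to $K$ and its left side to $(K^2-2\mu_2^2/3)^{1/2}$.

For comparison with~\cite{KPZ}, take the couplings $1$ and $\epsilon$, with $\gamma<1$ and $\mu>\sqrt{1-\gamma^2}$. The theorem gives single-humped solitons for all $0<\epsilon<\sqrt{\mu^2+\gamma^2}-1$. This is the entire interval over which the branch $\Gamma^{(-)}$ was traced numerically there.

We find solitons as intersections of a stable manifold with the fixed set of a reflection, which is the classical method for reversible systems~\cite{Devaney,QX}. The difficulty is that the map here is four-dimensional, and its stable manifold could miss the fixed set by approaching a current-carrying wave of constant intensity. The next section provides the tool that excludes this.

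\section{Intensities and currents}

For a solution of (\ref{main}) we write
\[
\rho_j=|w_j|,\qquad I_j=\rho_j^2,\qquad d_j=I_j-I_{j+1},\qquad D_j=\sigma^{j+1}d_j .
\]
If $d_k=0$, a constant phase can be chosen so that $w_k=\bar w_{k+1}$. The sequence $\bar w_{2k+1-j}$ then solves (\ref{main}) and agrees with $w_j$ at two adjacent sites, hence everywhere. Consequently,
\begin{equation}
\label{refl}
d_k=0\quad\Longrightarrow\quad w_{2k+1-j}=\bar w_j\ \ \mbox{(up to a phase)},\qquad D_{k-m}=-D_{k+m}.
\end{equation}
Two different reflections would make $I_j$ periodic. So a nonzero solution that tends to zero as $j\to+\infty$ has \emph{at most one} vanishing $d_k$.

To each bond we assign the number $B_j=c_jw_j\bar w_{j+1}$ for even $j$, and $B_j=c_j\bar w_jw_{j+1}$ for odd $j$. Up to sign and normalization, $\im B_j$ is the current through the bond. Multiplying (\ref{main}) by $\bar w_j$, and conjugating when $j$ is even, we get
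\begin{equation}
\label{bal}
B_{j-1}+B_j=(z-I_j)I_j,\qquad |B_j|=c_j\rho_j\rho_{j+1}.
\end{equation}
In particular,
\begin{equation}
\label{max}
|I_j-\mu|\le|z-I_j|\le K\quad\mbox{at every positive local maximum of } I .
\end{equation}
Subtracting two consecutive equations (\ref{bal}) gives
\begin{equation}
\label{diff}
B_{j-1}-B_{j+1}=G_jd_j=\int_{I_{j+1}}^{I_j}(z-2s)\,ds,\qquad G_j=z-I_j-I_{j+1}.
\end{equation}
We now compute $|B_{j-1}|^2-|B_{j+1}|^2$ in two ways. By (\ref{diff}) it equals $d_j\re[G_j(\bar B_{j-1}+\bar B_{j+1})]$. By (\ref{bal}) it equals $c_{j-1}^2(I_{j-1}I_j-I_{j+1}I_{j+2})$. Inserting $I_{j-1}=I_j+d_{j-1}$ and $I_{j+2}=I_{j+1}-d_{j+1}$, we obtain
\begin{equation}
\label{jac}
I_jd_{j-1}+I_{j+1}d_{j+1}=V_jd_j,\qquad
V_j=\frac{\re[G_j(\bar B_{j-1}+\bar B_{j+1})]}{c_{j-1}^2}-I_j-I_{j+1}.
\end{equation}
Thus the intensity differences solve a real symmetric Jacobi equation, although (\ref{main}) is not self-adjoint.

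We use the standard link between positive solutions and quadratic forms of such equations~\cite{Teschl}. For real, finitely supported $\xi$, let
\[
Q[\xi]=\sum_j\bigl(\sigma V_j\xi_j^2-2I_{j+1}\xi_j\xi_{j+1}\bigr).
\]
Equation (\ref{jac}) reads $\sigma V_jD_j=I_jD_{j-1}+I_{j+1}D_{j+1}$. For positive $D_j,D_{j+1}$ we have $2\xi_j\xi_{j+1}\le\xi_j^2D_{j+1}/D_j+\xi_{j+1}^2D_j/D_{j+1}$. Hence
\begin{equation}
\label{pos}
D_k\ge0,\ \ D_j>0\ (j>k)\quad\Longrightarrow\quad Q[\xi]\ge0\ \mbox{ for all $\xi$ supported in } j>k .
\end{equation}

\medskip\noindent
\textbf{Lemma 1.} \emph{Let $\gamma\neq|\ko+\sigma\ki|$. Suppose that a solution satisfies $I_j\to I>0$ at one end of the lattice, and that $Q\ge0$ on sequences supported in a half-line extending to that end. Then $\sigma(\mu-I)<0$.}

\medskip\noindent
\emph{Proof.} A subsequence of the even translates of $w$ converges at every site to a solution with $I_j\equiv I$. For this solution $Q\ge0$ on the whole lattice. By (\ref{diff}), $B_j=c_jIe^{i\theta_j}$ has period two, and (\ref{bal}) gives
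\begin{equation}
\label{pw}
\ko e^{i\theta_0}+\ki e^{i\theta_1}=z-I .
\end{equation}
Put $x_j=\sigma\cos\theta_j$ and $y=\sigma\cos(\theta_0-\theta_1)$. Substituting (\ref{pw}) into (\ref{jac}) yields
\[
\sigma V_1=2Ip/\ko,\qquad \sigma V_0=2Ip'/\ki,\qquad p=\ki y-Ix_0,\qquad p'=\ko y-Ix_1 .
\]
Test $Q$ on a sequence equal to $\alpha$ at the even sites and $\beta$ at the odd sites of a long interval. This gives $\sigma V_0\alpha^2+\sigma V_1\beta^2\ge4I\alpha\beta$ for all real $\alpha,\beta$. Therefore $p>0$, $p'>0$ and $pp'\ge\ko\ki$.

Assume that $\sigma(\mu-I)=\ko x_0+\ki x_1\ge0$. Then some $x_j$ is nonnegative, so $y>0$. If $x_0x_1<0$, then
\[
pp'=\ko\ki y^2-Iy(\ko x_0+\ki x_1)+I^2x_0x_1<\ko\ki ,
\]
which is impossible. Otherwise $x_0,x_1\ge0$, and $pp'\ge\ko\ki$ forces $y=1$ and $x_0=x_1=0$. Then (\ref{pw}) gives $\gamma=|\ko+\sigma\ki|$, contrary to the hypothesis. \hfill$\square$

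\section{Decaying solutions}

Let $\mu$ lie in one of the two gaps. Equation (\ref{main}) defines a diffeomorphism $\Phi:(w_0,w_1)\mapsto(w_2,w_3)$ of $\mathbb C^2$ that commutes with phase rotations. We write $\Phi=L+N$, where $N$ is of cubic order at the origin. The matrix $L$ has eigenvalues $\lambda$ and $1/\lambda$, with eigenvectors ${\bf e}=(1,(\ko+\ki\lambda)/z)$ and ${\bf e}'$. We use the maximum norm in this basis.

There is a continuous map $X:\mathbb C\to\mathbb C^2$ such that
\[
\Phi(X(\zeta))=X(\lambda\zeta),\qquad X(e^{i\theta}\zeta)=e^{i\theta}X(\zeta),\qquad X(\zeta)=\zeta{\bf e}+O(|\zeta|^3).
\]
This is the usual parametrization of a stable manifold~\cite{CFL}. To obtain it, write $X=\zeta{\bf e}+h$ and solve $h(\zeta)=L^{-1}[h(\lambda\zeta)-N(\zeta{\bf e}+h(\zeta))]$. In the norm $\sup_{0<|\zeta|\le r}|h(\zeta)|/|\zeta|^3$, the right side is a contraction on a suitable ball, with constant $\lambda^2+O(r^2)$. Uniqueness gives the phase symmetry, and $X(\zeta)=\Phi^{-n}(X(\lambda^n\zeta))$ extends $X$ to $\mathbb C$.

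For $a>0$, let $w(a)$ be the solution with $(w_0,w_1)=X(a)$. It is nonzero, depends continuously on $a$ at each site, and satisfies
\begin{equation}
\label{shift}
I_{j+2}(a)=I_j(|\lambda|a),\qquad \lim_{n\to+\infty}|\lambda|^{-n}\rho_{2n}(a)=a .
\end{equation}
For the linear solution generated by ${\bf e}$, eq.~(\ref{floq}) gives $I_1/I_0=(\ko+\ki\lambda)/(\ko+\ki/\lambda)$. In the semi-infinite gap this ratio is less than one, and $\rho_2/\rho_1=\tau<1$. In the finite gap the ratio exceeds one, and $I_2=\lambda^2I_0<I_1$. In both cases $D_0(a)>0$ and $D_1(a)>0$ for all small $a$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Either $D_j(a)>0$ for all $j\in\mathbb Z$ and all $a>0$, or for each $k\in\{0,1\}$ there is $a_k>0$ such that $w(a_k)$ is, up to a phase, an exponentially decaying soliton satisfying (\ref{shape}).}

\medskip\noindent
\emph{Proof.} Suppose that the first alternative fails, and let $a_k$ be the infimum of those $a$ for which $D_j(a)\le0$ for some $j\ge k$. By (\ref{shift}), $0<a_k<\infty$, and $D_j(a)>0$ for all large $j$, uniformly for bounded $a$. So at $a=a_k$ we have $D_j\ge0$ for all $j\ge k$, and $D_m=0$ for some $m\ge k$. This zero is unique. If $m>k$, then $D_{m-1}$ and $D_{m+1}$ are both positive, which contradicts (\ref{refl}). Hence $m=k$, and (\ref{refl}) gives the symmetry and the decay as $j\to-\infty$. \hfill$\square$

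\medskip
The next two sections exclude the first alternative.

\section{Semi-infinite gap}

Let $\gamma<K$ and $\mu>\mu_2$, and let (\ref{A}) or (\ref{B}) hold. Assume that $d_j(a)>0$ for all $j$ and $a$. Summing (\ref{diff}), we get
\begin{equation}
\label{int}
B_j=\int_{S_j}(z-2s)\,ds,\qquad S_j=\bigcup_{m\ge0}\,(I_{j+2m+2},I_{j+2m+1}] .
\end{equation}
The sets $S_{j-1}$ and $S_j$ partition $(0,I_j]$, and $\im B_j=\gamma|S_j|$, where $|S_j|$ is the total length.

We claim that $I_j(a)\le\mu$ for all $j$ and $a$. If not, monotonicity in $j$ and (\ref{shift}) give $I_1(a)>\mu$ for some $a$. Since $I_1\to0$ as $a\to0$, there is a value of $a$ with $I_1+I_2=\mu$, and another with $I_1=\mu$.

For either value, $I_j\le\mu$ for $j\ge1$. Since $|z-2s|\le R$ on $[0,\mu]$, we have $|B_j|\le R|S_j|$ for $j\ge0$. Adding two such inequalities and dividing by $\rho_j$ gives
\[
c_{j-1}\rho_{j-1}+c_j\rho_{j+1}\le R\rho_j,\qquad j\ge1 .
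\]
By (\ref{floq}), the positive sequence $\phi_{2n}=\lambda^n$, $\phi_{2n+1}=\lambda^{n+1}/\tau$ satisfies the same relation with equality. The Wronskian $c_j(\rho_{j+1}\phi_j-\rho_j\phi_{j+1})$ is therefore nonincreasing for $j\ge0$. It tends to zero, so it is nonnegative. This gives
\begin{equation}
\label{ratio}
\rho_{j+1}\ge\tau\rho_j\qquad\mbox{for odd } j\ge1 .
\end{equation}

Suppose that (\ref{A}) holds, and choose $a$ with $I_1+I_2=\mu$. For odd $j\ge1$, eqs.~(\ref{ratio}) and (\ref{floq}) give
\[
|S_j|\ge\frac{|B_j|}{R}\ge\frac{\ki\tau}{R}I_j=\frac{\ki\lambda}{\ko+\ki\lambda}I_j,
\qquad\mbox{so that}\qquad \im B_{j-1}\le\frac{\gamma\ko}{\ko+\ki\lambda}I_j .
\]
Our choice of $a$ means that $G_1=i\gamma$. Also $V_1>0$ by (\ref{jac}), because $d_0,d_1,d_2>0$. Therefore
\[
\ko^2(I_1+I_2)<\gamma\im(B_0+B_2)\le\frac{\gamma^2\ko}{\ko+\ki\lambda}(I_1+I_3).
\]
Since $I_3<I_2$, this contradicts (\ref{A}).

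Suppose that (\ref{B}) holds, and choose $a$ with $I_1=\mu$. Using $\rho_0>\rho_1$, eqs.~(\ref{ratio}) and (\ref{int}), and the Cauchy--Schwarz inequality, we find
\[
(\ko+\ki\tau)\mu<|B_0|+|B_1|\le\int_0^\mu|z-2s|\,ds\le\mu\sqrt{\gamma^2+\mu^2/3}.
\]
This contradicts (\ref{B}), and the claim is proved.

For fixed $a$, the intensity now increases to a limit $I\in(0,\mu]$ as $j\to-\infty$. By (\ref{pos}), $Q\ge0$ on the whole lattice, so Lemma~1 gives $I>\mu$, a contradiction. Lemma~2 therefore provides both solitons (\ref{shape}).

\section{Finite gap}

Let $\gamma<\ko-\ki$ and $\sigma=-1$. We state the main step so that it also covers the upper edge of the gap.

\medskip\noindent
\textbf{Lemma 3.} \emph{Let $-\mu_1<\mu\le\mu_1$. Suppose that a bounded solution has $D_j\ge0$ on a half-line, and that $Q\ge0$ on sequences supported there. Then $w_j\to0$ along this half-line.}

\medskip\noindent
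\emph{Proof.} By (\ref{diff}), $\gamma d_j=\im B_{j-1}-\im B_{j+1}$. The $B_j$ are bounded, and $d_j$ keeps one sign on the even sites of the half-line and one on the odd sites. Hence $\sum|d_j|$ converges there, and $I_j$ has a limit $I$. Suppose that $I>0$. Then (\ref{pw}) holds for a limit of translates, so $|z-I|\ge\ko-\ki$, that is, $|\mu-I|\ge\mu_1$. Since $\mu-I<\mu_1$, we get $\mu-I<0$. This contradicts Lemma~1. \hfill$\square$

\medskip
Now let $|\mu|<\mu_1$, and assume that $D_j(a)>0$ for all $j$ at some $a$. Every odd site is then a local maximum of the intensity, so $w(a)$ is bounded by (\ref{max}). By (\ref{pos}) and Lemma~3, it tends to zero at both ends of the lattice. But $\im B_{2n}-\im B_{2n+2}=\gamma d_{2n+1}>0$ for all $n$, so $B_{2n}$ cannot tend to zero at both ends. Lemma~2 again provides both solitons (\ref{shape}).

\section{Infinitely many solitons}

Let $\mu$ be a gap frequency for which we have constructed $w(a_0)$. Write points of $\mathbb C^2$ as $x=\xi{\bf e}+\eta{\bf e}'$. There is $\alpha\in(0,1)$ such that $D_0=\sigma(|w_0|^2-|w_1|^2)$ is positive in the cone $|\eta|<\alpha|\xi|$.

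We first check that a backward orbit of $\Phi$ that starts close enough to the origin either tends to zero exponentially or enters this cone. Fix a small $\delta>0$. In a small ball, $\Phi^{-1}$ maps $(\xi,\eta)$ to $(\xi/\lambda,\lambda\eta)$ with an error at most $\delta|x|$. As long as the orbit remains in the region $|\xi|\le|\eta|$, its norm contracts by the factor $|\lambda|+\delta$ at each step. Once $|\xi|>|\eta|$, the ratio $t=|\eta|/|\xi|$ is mapped to a value at most $(|\lambda|t+\delta)/(|\lambda|^{-1}-\delta)$. It therefore falls below $\alpha$ within a fixed number of steps. The norm grows by a bounded factor during these steps, so the orbit stays in the ball if it started close enough to the origin.

Choose $n<0$ so that $(w_{2n}(a_0),w_{2n+1}(a_0))$ lies in the open neighbourhood of the origin just described. The same is then true for all $a>a_0$ close to $a_0$. For each such $a$, either $w(a)$ is a soliton, or $D_{2m}(a)>0$ for some $m\le n$. In the second case $D_{2m}(a_0)=-D_{-2m}(a_0)<0$, so $D_{2m}$ vanishes between $a_0$ and $a$, and (\ref{refl}) gives a soliton there.

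Soliton parameters thus accumulate at $a_0$. By (\ref{shift}), $w(a)$ and $w(a')$ can be equivalent only if $a'/a$ is an integer power of $|\lambda|$. Hence there are infinitely many inequivalent solitons.

\section{Band edges}

At a band edge, $R=\ko+b$, where $b=s\ki$ and $s=\pm1$. Define
\[
A=-\frac{2\mu}{\ko b}.
\]
Then $A<0$ at $\mu=\mu_2>0$, $A\le0$ at $\mu=-\mu_1$ (including the case $\mu_1=0$), and $A>0$ at $\mu=\mu_1>0$.

\medskip\noindent
\textbf{Lemma 4.} \emph{If $A\le0$, there is no soliton. If $A>0$, every nonzero solution with $w_j\to0$ as $j\to+\infty$ satisfies $j^2I_j\to8/A$ as $j\to+\infty$.}

\medskip\noindent
\emph{Proof.} Let $w\ne0$ tend to zero as $j\to+\infty$. Put $Y_n=s^nw_{2n}$, $Z_n=s^nw_{2n+1}$, $P_n=Y_{n+1}-Y_n$ and $f(y)=|y|^2y$. Equation (\ref{main}) becomes
\begin{equation}
\label{YZ}
\ko Z_n+bZ_{n-1}=\bar zY_n-f(Y_n),\qquad \ko Y_n+bY_{n+1}=zZ_n-f(Z_n).
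\end{equation}
Since $|z-|Z_n|^2|\ge\gamma$, the sequence $Y_n$ cannot vanish for all large $n$. Multiplying the first equation by $z$ and using the second gives
\[
\ko b(P_n-P_{n-1})=-zf(Y_n)-\ko f(Z_n)-bf(Z_{n-1}).
\]
All estimates below refer to large $n$. Let
\[
\varepsilon_n=|Y_n|+|P_n|+|P_{n-1}|,\qquad \pi_n=|Y_n|^3+|P_n|+|P_{n-1}| .
\]
The second equation in (\ref{YZ}) shows first that $Z_n$ and $Z_{n-1}$ are $O(\varepsilon_n)$, and then that both equal $(\bar z/R)Y_n+O(\pi_n)$. Since $\ko+b=R$, we obtain
\begin{equation}
\label{red}
P_n-P_{n-1}=Af(Y_n)+O(\varepsilon_n^2\pi_n).
\end{equation}
Introduce
\[
J_n=|Y_n|^2,\qquad H_n=|P_n|^2-\tfrac12AJ_n^2,\qquad M_n=|P_n|^2+\tfrac12|A|J_n^2+J_n^3 .
\]
By (\ref{red}), $\pi_n^2=O(M_n)$, and
\begin{align*}
|P_n|^2-|P_{n-1}|^2&=2A\re[\bar P_{n-1}f(Y_n)]+O(\varepsilon_n^2\pi_n^2+A^2J_n^3),\\
J_n^2-J_{n-1}^2&=4\re[\bar P_{n-1}f(Y_n)]+O(\varepsilon_n^2\pi_n^2),\\
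J_n^3-J_{n-1}^3&=O(\varepsilon_n^2\pi_n^2).
\end{align*}
It follows that
\begin{equation}
\label{en}
|H_n-H_{n-1}|+|J_n^3-J_{n-1}^3|\le C\varepsilon_n^2M_n .
\end{equation}

If $A\le0$, then $M_n=H_n+J_n^3$, and so $M_{n-1}\le(1+C\varepsilon_n^2)M_n$. For a soliton, $\sum\varepsilon_n^2<\infty$ and $M_n\to0$. Iteration gives $M_n=0$ for all large $n$, which is impossible.

Let $A>0$, and write $\Delta J_n=J_{n+1}-2J_n+J_{n-1}$. By (\ref{red}),
\begin{align}
\Delta J_n&=|P_n|^2+|P_{n-1}|^2+2\re[\bar Y_n(P_n-P_{n-1})]\nonumber\\
&=(1+o(1))\bigl(|P_n|^2+|P_{n-1}|^2+2AJ_n^2\bigr).\label{conv}
\end{align}
So $J_n$ is eventually convex. Since it tends to zero and does not vanish identically, it is eventually nonincreasing and positive.

We use the following comparison, valid for any $\alpha>0$:
\begin{align*}
\Delta J_n\ge\alpha J_n^2\ \mbox{for large }n\quad&\Longrightarrow\quad\limsup n^2J_n\le6/\alpha,\\
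\Delta J_n\le\alpha J_n^2\ \mbox{for large }n\quad&\Longrightarrow\quad\liminf n^2J_n\ge6/\alpha .
\end{align*}
For the first implication, take $U_n=c/(n-n_0)^2$ with $c>6/\alpha$. Then $\Delta U_n\le\alpha U_n^2$ whenever $n-n_0\ge m_0$, for some $m_0$ depending only on $c$ and $\alpha$. Choose a large $n_1$ with $J_{n_1}\le c/m_0^2$, and set $n_0=n_1-m_0$. At a positive maximum of $J_n-U_n$ on $n\ge n_1$ we would have $0\ge\Delta(J_n-U_n)\ge\alpha(J_n^2-U_n^2)>0$. Hence $J_n\le U_n$. For the second implication, take $c<6/\alpha$ and $-n_0$ so large that $U_{n_1}\le J_{n_1}$, and apply the same argument to $U_n-J_n$.

By (\ref{conv}) and the first implication, $J_n=O(n^{-2})$, so $\sum\varepsilon_n^2<\infty$. Let $M_n^*=\sup_{m\ge n}M_m$. Summing (\ref{en}) gives $\sup_{m\ge n}|H_m|=o(M_n^*)$. Since $M_m=H_m+AJ_m^2+J_m^3$ and $J_m$ is nonincreasing, it follows that $M_n^*=O(J_n^2)$ and $H_n=o(J_n^2)$. Thus $|P_n|^2=(A/2+o(1))J_n^2$, and by (\ref{red}) the same holds for $|P_{n-1}|^2$. Now (\ref{conv}) reads $\Delta J_n=(3A+o(1))J_n^2$, and the comparison gives $n^2J_n\to2/A$. Finally, $\pi_n=O(J_n)$, so $|Z_n|^2/J_n\to1$. \hfill$\square$

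\medskip
At $\mu=\mu_1>0$ we have $8/A=4\ko\ki/\mu_1$. Lemma~4, applied to $w_j$ and to $\bar w_{1-j}$, proves (\ref{tail}).

It remains to construct solitons at this edge. (For solutions at a spectral edge of conservative continuous problems, obtained variationally, see~\cite{BD}.) Fix $k\in\{0,1\}$ and consider the solitons (\ref{shape}) with $0<\mu<\mu_1$. They are uniformly bounded by (\ref{max}). We show that they do not vanish as $\mu\uparrow\mu_1$.

Let $\rho$ be largest at the site $l$, and let $l'$ be the neighbour of $l$ across the bond $\ko$. Equation (\ref{main}) at $l'$ gives $\ko\rho_l\le(|z-I_{l'}|+\ki)\rho_l$. Hence $|\mu-I_{l'}|\ge\mu_1$, and so $I_l\ge I_{l'}\ge\mu+\mu_1>\mu_1$. By (\ref{shape}) we may take $l$ odd and greater than $k$. From (\ref{diff}),
\[
\im B_j=\gamma(d_{j+1}+d_{j+3}+\cdots).
\]
The signs in (\ref{shape}) then give $\im B_l<0$ and $\im B_{l-1}\le\im B_{2k}$. Using (\ref{bal}), we conclude that
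\[
\im B_{2k}\ge\im(B_{l-1}+B_l)=\gamma I_l>\gamma\mu_1 .
\]

Along a sequence $\mu\uparrow\mu_1$, the solitons therefore converge at every site to a bounded nonzero solution with $\mu=\mu_1$. The limit inherits the symmetry in (\ref{shape}), the inequalities $D_j\ge0$ for $j>k$, and the conclusion of (\ref{pos}). It tends to zero by Lemma~3, and it has finite power by Lemma~4. Since $d_k=0$, no other $d_j$ vanishes. So the limit is a soliton satisfying (\ref{shape}).

\section{Absence of solitons}

Lemma~4 excludes $\mu=\mu_2>0$ and $\mu=-\mu_1$. Three further cases complete the proof of the theorem.

First, summing (\ref{bal}) over a soliton gives
\[
\sum_j|z-I_j|\,I_j\le2\sum_jc_j\rho_j\rho_{j+1}<K\sum_jI_j ,
\]
where the last inequality is strict because $\rho_j$ is not constant. If $\gamma\ge K$, or if $\gamma<K$ and $\mu\le-\mu_2$, then $|z-I_j|\ge K$ for all $j$. So there is no soliton in these cases.

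Second, let $\ko-\ki<R<K$. The eigenvalues of $L$ are then distinct and of modulus one, so $L$ is an isometry for the maximum norm in its eigenbasis. For a soliton, $x_n=(w_{2n},w_{2n+1})$ satisfies $|x_n|\le(1+C|x_{n+1}|^2)|x_{n+1}|$ for large $n$. The product of these factors converges and $x_n\to0$. Hence $x_n=0$, a contradiction.

Third, let $\ko<\gamma<K$, and suppose that a soliton exists with $\nu=K/\mu\in(0,1/8)$. By (\ref{max}), its largest intensity $I_{\max}$ satisfies $|I_{\max}-\mu|\le K$. Let $j$ be the last site with $I_j\ge\mu/2$. At every site, (\ref{main}) gives $|\mu-I_m|\rho_m\le K\sqrt{I_{\max}}$. Taking $m=j+1$ and $m=j$, we find
\[
\rho_{j+1}\le2\nu\sqrt{I_{\max}},\qquad I_j\ge\mu-2K .
\]
Equation (\ref{main}) at the site $j$ also gives $\gamma\rho_j\le\ko(\rho_{j-1}+\rho_{j+1})$. Therefore
\[
\gamma\le\ko(1+2\nu)\sqrt{\frac{1+\nu}{1-2\nu}}\le\ko(1+2\nu)^2\le\ko(1+5\nu).
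\]
Every soliton thus has $\mu\le\max\{8K,\,5\ko K/(\gamma-\ko)\}$. Since $\gamma-\ko<\ko$, this is at most $8\ko K/(\gamma-\ko)$, as stated in (c).

\section{Conclusion}

We have proved that the $\PT$-symmetric chain of Kerr dimers supports solitons far from the anticontinuum limit, and we have found all their frequencies for $\gamma\le\max(\ko,\ki)$. The existence problem has three exact thresholds. Solitons of the finite gap exist if and only if $\gamma<|\ko-\ki|$. Solitons of arbitrarily large frequency exist if and only if $\gamma\le\max(\ko,\ki)$. Some soliton exists if and only if $\gamma<\ko+\ki$. Only the first threshold coincides with the breaking of the linear $\PT$ symmetry.

Several questions remain open. In case (c) we have not determined $\Sigma$ exactly: as $\gamma\downarrow\ko$, the theorem places its supremum between constant multiples of $(\gamma-\ko)^{-1/2}$ and $(\gamma-\ko)^{-1}$. We have not shown that the solitons (\ref{shape}) are unique or that they form connected branches. Their stability away from the anticontinuum limit is also not addressed here. Equation (\ref{jac}), which brings oscillation theory into this non-Hermitian problem, may help with these questions.

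\end{document}
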